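\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\setenumerate[0]{label=(\alph*)}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{question}[subsubsection]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}
\makeatletter
\let\c@equation=\c@subsubsection
\makeatother
\renewcommand{\theequation}{\thesubsubsection}

\newcommand{\GZip}{\mathop{\text{$G$-{\tt Zip}}}\nolimits}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\fp}{\mathbf{F}_p}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Vscr}{\mathscr{V}}
\newcommand{\Escr}{\mathscr{E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rep}{\mathsf{Rep}}
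\DeclareMathOperator{\Grif}{Grif}
\DeclareMathOperator{\grif}{grif}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\av}{av}

\title{The Griffiths bundle in every degree and for every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over a field $F$, let $\mu$ be a cocharacter and let $r$ be an $F$-representation with central kernel. Goldring showed that, when $G^{\ad}$ is $F$-simple, the first Chern class of the Griffiths bundle of $(G,\mu,r)$ is a positive multiple of $-\mu$. We extend this to the whole Chern character and to all $G$, and we determine exactly which classes occur, up to a positive multiple, as $r$ varies. In the $F$-simple case the part of degree $k$ vanishes unless $k$ is an exponent of $G$ over $F$. It is then independent of $r$ up to a scalar, with one exception in type $D_{2n}$. Only the scalar in degree one has a fixed sign.

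In characteristic $p$ we give a necessary and sufficient condition on $(G,\mu,p)$ for the Griffiths line bundle to be nef on all proper $\GZip^{\mu}$-schemes. For $F$-zips with Hodge numbers $h^0,\dots,h^m>0$ the condition is $m<p$, apart from a short list of further cases with $m=p\le 3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To a vector bundle $\Vscr=\Fil^0\Vscr$ with a descending filtration one attaches the \emph{Griffiths bundle} $\bigoplus_{a\ge1}\Fil^a\Vscr$. Its determinant is the line bundle which Griffiths used to study period maps \cite{Gri}. In Hodge theory, and in its analogue in characteristic $p$, the filtered bundle comes from a reductive group $G$ over a field $F$, a cocharacter $\mu$ and a representation $r$. The pair $(G,\mu)$ is intrinsic, while $r$ is a choice. This paper determines how the rational Chern classes of the Griffiths bundle depend on that choice, and when its determinant is forced to be nef in characteristic $p$.

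\subsection{Two questions}
The main theorem of Goldring \cite[\S3.3]{Gol} concerns the determinant. If $G^{\ad}$ is $F$-simple and $r$ has central kernel, then the determinant corresponds, modulo characters of $G$, to a positive multiple of $-\mu$. Here characters and cocharacters are identified by an invariant form. Thus the first Chern class spans a ray which does not depend on $r$.

\begin{question}\label{q-classes}
Let $G$ be any connected reductive group. Which Chern characters do the Griffiths bundles of $(G,\mu)$ have as $r$ varies?
\end{question}

Goldring applied his theorem to proper schemes over the stack of $G$-zips. He showed that the Griffiths line bundle is nef on them if $\mu$ is \emph{orbitally $p$-close}, a condition which asks that $p$ be large relative to $\mu$.

\begin{question}\label{q-nef}
For which $(G,\mu,p)$ is the Griffiths line bundle nef on every proper $\GZip^\mu$-scheme?
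\end{question}

\subsection{Earlier work}
For the Hodge line bundle of a Shimura variety of Hodge type, independence of $r$ is due to Goldring--Koskivirta \cite{GKq}. The appendix of \cite{Gol} contains a short proof of the general statement, due to Deligne, which uses the quadratic form given by the squares of the weights of $r$. Our starting point is to use all powers of the weights. Modulo decomposable invariants, these power sums are the higher Dynkin indices studied by Okubo--Patera \cite{OP1,OP2}. The resulting formula is parallel to the description of the primitive cohomology classes of a loop group by transgression \cite{Bott}. Cooper--Goldring \cite{CG} studied the higher Chern classes of the Griffiths bundle with a different aim, namely their effectivity. The Chow ring of the stack of $G$-zips was computed by Brokemper \cite{Bro} and Wedhorn--Ziegler \cite{WZ}.

The nefness result of \cite{Gol} rests on the strata Hasse invariants of Goldring--Koskivirta \cite{GKh} and on an argument of Brunebarbe--Goldring--Koskivirta--Stroh \cite{BGKS}. Koskivirta \cite{Kos} determined which line bundles on $\GZip^\mu$ have sections. Yang found the nef cones of automorphic line bundles on Hilbert and unitary Shimura varieties \cite{Y1,Y2}, proving a conjecture of Tian--Xiao \cite{TX}. These cones belong to particular zip schemes with $\mu$ minuscule. They can be larger than the cone which is valid for all zip schemes (\S\ref{ex-hilbert}).

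\subsection{Summary of the paper}
In \S\ref{sec-notation} we define a finite-dimensional graded space $\Pi$ of indecomposable Weyl invariants, and the index $\ind(r)\in\Pi$ of a representation. Theorem~\ref{th-main} answers Question~\ref{q-classes}. The Chern character of the Griffiths bundle is minus the derivative of $\ind(r)$ along $\mu$, and up to positive multiples the indices are exactly the elements of $\Pi$ with positive definite quadratic part. Goldring's theorem is the part of degree one, for $G^{\ad}$ simple over $F$. Corollary~\ref{cor-independence} says in which degrees independence of $r$ persists.

Theorem~\ref{th-nef} answers Question~\ref{q-nef}, and does so for every line bundle attached to a character of the Levi subgroup. It shows that the hypothesis on $p$ in \cite{Gol} is not necessary but cannot be dropped. Corollaries~\ref{cor-sandwich} and~\ref{cor-Fzip} make this quantitative. Examples are given in \S\ref{sec-examples}.

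The proofs are in \S\ref{sec-proof}. The main step for Theorem~\ref{th-main} is to show that the higher indices satisfy no linear inequality, which we do by testing on symmetric and exterior powers (Lemma~\ref{lem-dual-cone}). The main step for Theorem~\ref{th-nef} is to realize each of its inequalities by a $G$-zip on $\PP^1$ (Lemmas~\ref{lem-flip} and~\ref{lem-curve}).

\section{Notation and structure theory}\label{sec-notation}

\subsection{Root data}
Let $F$ be a field with algebraic closure $\Fbar$ and absolute Galois group $\Gamma$. Let $G$ be a connected reductive $F$-group and $T$ a maximal $F$-torus, with roots $\Phi\subset X^*(T)$, root groups $U_\alpha$ and Weyl group $W$. Characters and cocharacters are taken over $\Fbar$. We write $G_j$ for the $F$-simple factors of $G^{\ad}$ and $\Phi_j$ for the roots of $G_j$. The irreducible components of $\Phi_j$ are permuted transitively by $\Gamma$. The category of finite-dimensional $F$-representations is $\Rep_F(G)$, and $m_V(\chi)$ is the multiplicity of a weight $\chi$ in $V$.

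Every cocharacter of $G$ is conjugate to one of $T$, and we fix $\mu\in X_*(T)$. Put
\[
\Phi_\mu=\{\alpha\in\Phi \mid \langle\alpha,\mu\rangle>0\}.
\]
Let $L\subset G_{\Fbar}$ be the centralizer of $\mu$, with Weyl group $W_L$. Let $P$ be the parabolic subgroup with Levi factor $L$ whose unipotent radical $R_uP$ has roots $-\Phi_\mu$.

\subsection{Invariants}
\subsubsection{Coinvariants and indecomposables}
Let $S=\Sym X^*(T)_\QQ$ be the graded ring of polynomial functions on $X_*(T)_\QQ$. Let $J\subset S^W$ be the ideal of invariants without constant term. Put
\[
A=S/JS,\qquad \Pi=\bigoplus_{d\ge2}\Pi_d,\qquad \Pi_d=(J/J^2)_d^{\Gamma}.
\]
For an irreducible component $\Psi$ of $\Phi$, define $S_\Psi,J_\Psi,A_\Psi$ in the same way from the span of $\Psi$. Since $X^*(T)_\QQ=X^*(G)_\QQ\oplus\bigoplus_\Psi\QQ\Psi$, we have
\begin{equation}\label{eq-decomp}
A=\bigotimes_\Psi A_\Psi,\qquad (J/J^2)_{\ge2}=\bigoplus_\Psi J_\Psi/J_\Psi^2,\qquad \Pi=\bigoplus_j\Pi(G_j).
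\end{equation}
The forms $q_j=\frac12\sum_{\alpha\in\Phi_j}\alpha^2$ give a basis of $\Pi_2$. Put
\[
\Pi^+=\sum_j\QQ_{>0}\,q_j+\bigoplus_{d\ge3}\Pi_d .
\]

\subsubsection{Exponents over $F$}
We call $k\ge 1$ an \emph{$F$-exponent} of $G$ if $\Pi_{k+1}\neq0$, and we call $\dim\Pi_{k+1}$ its multiplicity. Suppose that $G^{\ad}$ is $F$-simple and let $\Psi$ be a component of $\Phi$. Then $\Pi$ is the part of $J_\Psi/J_\Psi^2$ fixed by the stabilizer of $\Psi$ in $\Gamma$. This stabilizer acts through a group of diagram automorphisms, whose order is the left superscript in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l||l|l|}
\hline
Type & $F$-exponents & Type & $F$-exponents\\ \hline
${}^1A_\ell$ & $1,2,\dots,\ell$ & $G_2$ & $1,5$\\
${}^2A_\ell$ & the odd $k\le\ell$ & $F_4$ & $1,5,7,11$\\
$B_\ell,\ C_\ell$ & $1,3,\dots,2\ell-1$ & ${}^1E_6$ & $1,4,5,7,8,11$\\
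${}^1D_\ell$ & $1,3,\dots,2\ell-3$ and $\ell-1$ & ${}^2E_6$ & $1,5,7,11$\\
${}^2D_\ell$ & $1,3,\dots,2\ell-3$ & $E_7$ & $1,5,7,9,11,13,17$\\
${}^3D_4,\ {}^6D_4$ & $1,5$ & $E_8$ & $1,7,11,13,17,19,23,29$\\ \hline
\end{tabular}
\end{center}
For inner types these are the usual exponents \cite{Bou}. The outer types are also standard \cite{Spr}. In types ${}^2A_\ell$ and ${}^2E_6$ the diagram automorphism lies in $-W$, so it acts by $(-1)^d$ in degree $d$. In type ${}^2D_\ell$ it negates the Pfaffian and fixes the other basic invariants. Triality is not in $W$, so it acts nontrivially on $J_\Psi/J_\Psi^2$. Having order three, it fixes the lines in degrees $2$ and $6$ and has no nonzero fixed vector in the rational plane in degree $4$.

\subsubsection{The derivative along $\mu$}
Let $\partial_\mu$ be the derivation of $S$ with $\partial_\mu\chi=\langle\chi,\mu\rangle$ for $\chi\in X^*(T)$. It maps $J^2$ into $JS$, so it induces linear maps
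\[
\partial_\mu:\Pi_{k+1}\longrightarrow A_k .
\]
Put $\mu_j^\flat=\partial_\mu q_j=\sum_{\alpha\in\Phi_j}\langle\alpha,\mu\rangle\alpha$, an element of $A_1=X^*(T)_\QQ/X^*(G)_\QQ$. It is the projection of $\mu$ to $G_j$, turned into a character by the Killing form.

\subsubsection{The index}
For a $T_{\Fbar}$-module $V$ put $\ch_dV=\frac1{d!}\sum_\chi m_V(\chi)\chi^d\in S_d$ and $\ch V=\sum_d\ch_dV$. If $(V,r)\in\Rep_F(G)$, then $\ch_dV$ is invariant under $W$ and $\Gamma$. For $d\ge2$ let $\ind_d(r)=\ind_d(V)$ be its class in $\Pi_d$. The \emph{index} of $r$ is
\[
\ind(r)=\sum_{d\ge2}\ind_d(r)\in\Pi .
\]
It is additive in $r$ and does not involve $\mu$.

\subsection{$G$-zips}\label{sec-zips}
Let $F=\fp$ and let $\varphi$ be the Frobenius endomorphism of $G_{\Fbar}$. Let $\sigma\in\Gamma$ be the arithmetic Frobenius, so that
\[
\varphi(U_\alpha)=U_{\sigma\alpha},\qquad \varphi\circ\nu=p\,\sigma\nu\quad(\nu\in X_*(T)),\qquad (\sigma\chi)\circ\varphi=p\chi\quad(\chi\in X^*(T)).
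\]
Let $Q=\varphi(P^{\mathrm{opp}})$. It has Levi factor $\varphi(L)$, and $R_uQ$ has roots $\sigma\Phi_\mu$. Writing a bar for Levi components, the zip group is
\[
E=\{(x,y)\in P\times Q\mid \varphi(\bar x)=\bar y\}.
\]
It is smooth and acts on $G_{\Fbar}$ by $(x,y)\cdot g=xgy^{-1}$. We use two results of Pink--Wedhorn--Ziegler. First, $\GZip^\mu\cong[E\backslash G_{\Fbar}]$ \cite[\S3]{PWZ2}. Second, $E$ has finitely many orbits, and each contains a representative $\dot w\in N_G(T)(\Fbar)$ of some $w\in W$ \cite[\S7]{PWZ1}.

A character $\lambda\in X^*(L)=X^*(P)$ defines a line bundle $\Vscr(\lambda)$ on $\GZip^\mu$, whose sections are the functions $f$ with $f(xgy^{-1})=\lambda(x)f(g)$. We say that $\Vscr(\lambda)$ is \emph{universally nef} if $\zeta^*\Vscr(\lambda)$ is nef for every proper $\Fbar$-scheme $X$ and every morphism $\zeta:X\to\GZip^\mu$.

\section{The Griffiths classes and the main results}

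\subsection{The Griffiths classes}
\subsubsection{Definition}
We follow the conventions of \cite[\S3.1]{Gol}. Let $(V,r)\in\Rep_F(G)$ be nonzero, and let $\mu_{\max}$ be the largest weight of $\mu$ on $V_{\Fbar}$. Let $\Fil^aV$ be the sum of the weight spaces of $\mu$ of weight at most $-a$. The \emph{Griffiths module} $\Grif(G,\mu,r)$ is the $L$-module $\bigoplus_{a>-\mu_{\max}}\Fil^aV$. A weight $\chi$ occurs in it with multiplicity
\begin{equation}\label{eq-mult}
m_V(\chi)\bigl(\mu_{\max}-\langle\chi,\mu\rangle\bigr).
\end{equation}
Its determinant is the \emph{Griffiths character} $\grif(G,\mu,r)\in X^*(L)$.

For $k\ge1$, the $k$th \emph{Griffiths class} $\grif_k(G,\mu,r)$ is the image of $\ch_k\Grif(G,\mu,r)$ in $A_k$. We write $\grif_\bullet=\sum_{k\ge1}\grif_k$. The class $\grif_1$ is the Griffiths character modulo $X^*(G)_\QQ$, which is the object computed in \cite{Gol}. The \emph{Griffiths cone} of $(G,\mu)$ is the set of positive rational multiples of the classes $\grif_\bullet(G,\mu,r)$, where $r\in\Rep_F(G)$ has central kernel.

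\subsubsection{Geometric meaning}\label{sec-meaning}
A $P$-torsor on a space $X$ gives a characteristic homomorphism from $S^{W_L}$ to the rational cohomology or Chow ring of $X$. It sends $\ch_k\Grif(G,\mu,r)$ to the $k$th Chern character of the Griffiths bundle of $X$. If it kills $J$, then it factors through $S^{W_L}/JS^{W_L}=A^{W_L}\subset A$, and every identity between Griffiths classes holds on $X$. This is so in both settings of \cite{Gol}.
\begin{enumerate}
\item Let $X$ carry a polarizable variation of $\QQ$-Hodge structure with generic Mumford--Tate group $G$, and assume that the monodromy lies in $G$, as it does on a finite cover. The $G(\CC)$-torsor is flat, so $J$ maps to zero in $H^*(X,\QQ)$ by Chern--Weil theory.
\item For $F=\fp$, the ring $A^{W_L}$ is the rational Chow ring of $\GZip^\mu$ \cite{Bro,WZ}.
\end{enumerate}
The ring $A^{W_L}$ is also the rational Chow ring of the compact dual $G_{\Fbar}/P$. So on $\GZip^\mu$ and on the compact dual, the Griffiths classes are exactly the components of the Chern character of the Griffiths bundle.

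\subsection{Main result}

\begin{theorem}\label{th-main}
Let $G$ be any connected reductive group over any field $F$, and let $\mu\in X_*(T)$.
\begin{enumerate}
\item\label{it-formula} For every nonzero $r\in\Rep_F(G)$ and every $k\ge1$,
\[
\grif_k(G,\mu,r)=-\partial_\mu\ind_{k+1}(r).
\]
\item\label{it-kernel} The kernel of $\partial_\mu:\Pi\to A$ is the sum of the $\Pi(G_j)$ for which $\mu_j^\flat=0$.
\item\label{it-indices} If $r\in\Rep_F(G)$ has central kernel, then $\ind(r)\in\Pi^+$. Conversely, for every $f\in\Pi^+$ there are a faithful $r\in\Rep_F(G)$ and an integer $N>0$ with $\ind(r)=Nf$.
\item\label{it-cone} The Griffiths cone of $(G,\mu)$ is
\[
-\sum_j\QQ_{>0}\,\mu_j^\flat\;+\;\bigoplus_{k\ge2}\partial_\mu\Pi_{k+1}.
\]
\end{enumerate}
\end{theorem}

In particular, the ray spanned by $\grif_1$ is independent of $r$ with central kernel if and only if at most one $\mu_j^\flat$ is nonzero. In the $F$-simple case, independence of $r$ extends as follows.

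\begin{corollary}[Independence]\label{cor-independence}
Assume that $G^{\ad}$ is $F$-simple and that $\mu$ is not central. Let $k\ge1$.
\begin{enumerate}
\item If $k$ is not an $F$-exponent, then $\grif_k(G,\mu,r)=0$ for all $r$.
\item If $k$ is an $F$-exponent of multiplicity one and $f$ spans $\Pi_{k+1}$, then $\partial_\mu f\ne0$ and
\[
\grif_k(G,\mu,r)=-e_k(r)\,\partial_\mu f
\]
for a rational number $e_k(r)$ independent of $\mu$. If $k\ge2$, then $e_k$ takes positive, negative and zero values on faithful representations.
\item The only remaining case is type ${}^1D_{2n}$ with $k=2n-1$. There the classes $\grif_k(G,\mu,r)$ span a plane.
\end{enumerate}
\end{corollary}

\begin{corollary}[Cancellation]\label{cor-cancel}
Let $G$ be arbitrary. As $r$ runs through the faithful $F$-representations, the elements $\sum_{d\ge3}\ind_d(r)$ form a group, which is a lattice in $\bigoplus_{d\ge3}\Pi_d$. In particular there is a faithful $r_0$ such that, for every $\mu$, the total Chern class of $\Grif(G,\mu,r_0)$ in $A$ is $\exp(\grif_1(G,\mu,r_0))$.
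\end{corollary}

\subsection{Nefness}
Now let $F=\fp$. The Griffiths line bundle of $\GZip^\mu$ is $\Vscr(\grif(G,\mu,r))$, where $r\in\Rep_F(G)$ has central kernel.

\begin{theorem}\label{th-nef}
Let $G$ be any connected reductive $\fp$-group and let $\mu\in X_*(T)$. For $\lambda\in X^*(L)$ the following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\Vscr(\lambda)$ is universally nef.
\item $\deg\zeta^*\Vscr(\lambda)\ge0$ for every $\zeta:\PP^1\to\GZip^\mu$.
\item $\sum_{i\ge0}p^{-i}\langle\lambda,v^i\alpha^\vee\rangle\le0$ for all $v\in W\sigma^{-1}$ and all $\alpha\in\Phi_\mu$.
\end{enumerate}
For every $r$ with central kernel, the Griffiths line bundle is universally nef if and only if
\begin{equation}\label{eq-criterion}
\sum_{i\ge0}p^{-i}\langle v^i\alpha,\mu\rangle\ge0\qquad\text{for all } v\in W\sigma^{-1}\text{ and all }\alpha\in\Phi_\mu .
\end{equation}
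\end{theorem}

The condition does not involve $r$, even when the ray of $\grif_1$ does. It is a finite condition, because each $v$ has finite order. To compare it with \cite{Gol}, assume that $\mu$ is not central and put
\[
\orb(\mu)=\max\left\{\frac{|\langle\tau\alpha,\mu\rangle|}{\langle\alpha,\mu\rangle}\ \middle|\ \alpha\in\Phi_\mu,\ \tau\in W\rtimes\Gamma\right\}.
\]
By definition, $\mu$ is orbitally $p$-close when $\orb(\mu)\le p-1$. This implies \eqref{eq-criterion}, since $(p-1)\sum_{i\ge1}p^{-i}=1$. So we recover the nefness result of \cite{Gol}. It has the following approximate converse.

\begin{corollary}\label{cor-sandwich}
Assume that $G^{\ad}$ is absolutely simple and that $\mu$ is not central. If the Griffiths line bundle is universally nef, then $\orb(\mu)\le p+1$, and equality occurs. For odd $p$, the bound $p-1$ in the sufficient condition cannot be replaced by any larger real number.
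\end{corollary}

For $G=GL(n)$, a $G$-zip is an $F$-zip in the sense of Moonen--Wedhorn \cite{MW}. Let $h^a$ be the rank of the graded piece $\Gr^a$ of its Hodge filtration. Let $a_1\ge\dots\ge a_n=0$ be the Hodge weights, with $a$ repeated $h^a$ times. The Griffiths line bundle of the standard representation is $\bigotimes_a(\det\Gr^a)^{\otimes a}$. Define the weighted mean
\[
[b_0,\dots,b_\ell]=\frac{b_0+p^{-1}b_1+\dots+p^{-\ell}b_\ell}{1+p^{-1}+\dots+p^{-\ell}} .
\]

\begin{corollary}[$F$-zips]\label{cor-Fzip}\
\begin{enumerate}
\item The Griffiths line bundle is universally nef if and only if, for every $j$ with $a_j>a_{j+1}$,
\begin{equation}\label{eq-jump}
[a_j,a_n,a_{n-1},\dots,a_{j+2}]\ \ge\ [a_{j+1},a_1,a_2,\dots,a_{j-1}].
\end{equation}
The two brackets have $n-j$ and $j$ entries respectively.
\item Assume that the nonzero Hodge numbers are $h^0,h^1,\dots,h^m$. Then the Griffiths line bundle is universally nef exactly in the following cases:
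\begin{itemize}
\item $m<p$;
\item $m=p=2$, with Hodge numbers $(1,h,1)$, $(2,1,1)$ or $(1,1,2)$;
\item $m=p=3$, with Hodge numbers $(1,1,1,1)$.
\end{itemize}
In every other case it has negative degree for some $F$-zip on $\PP^1$.
\end{enumerate}
\end{corollary}

\begin{rmk}
These statements concern all zip schemes of a given type. We do not claim that the zips of negative degree come from the de Rham cohomology of a family of varieties.
\end{rmk}

\subsection{Examples}\label{sec-examples}

\subsubsection{The Hodge vector bundle}
In weight one, the Griffiths bundle is the Hodge vector bundle $\Omega$. For $G=GSp(2g)$ all exponents are odd, and Corollary~\ref{cor-independence}(a) is the familiar relation $\ch_{2i}\Omega=0$ for $i\geq 1$. Lemma~\ref{lem-powers} gives $\ind_d(\Lambda^2V)=(\dim V-2^{d-1})\ind_d(V)$. Hence, for a family of abelian varieties of dimension $g$, the Griffiths bundle of $H^2$ has $k$th Chern character $(2g-2^k)\ch_k\Omega$.

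\subsubsection{Types $E_8$ and $D_4$}
For a variation of Hodge structure with Mumford--Tate group of type $E_8$, every Griffiths bundle satisfies $c_k=c_1^k/k!$ in rational cohomology for $k\le6$. For the split group $\mathrm{Spin}(8)$ and $\mu\ne0$, the three irreducible representations of dimension $8$ permuted by triality have the same class $\grif_1$. Their classes $\grif_3$ span a plane and have sum zero.

\subsubsection{An $F$-zip of negative degree}
On $\PP^1$ let $\Vscr=\Ocal(p)\oplus\Ocal(-p-1)\oplus\Ocal(1)$, and give the summands the Hodge weights $p+2$, $p+1$ and $0$. Two coprime forms embed $\mathscr N=\Ocal(-p^2-p)$ as a subbundle of $\Ocal(-p-1)\oplus\Ocal(1)$. The filtration $\Ocal(p)\subset\Ocal(p)\oplus\mathscr N\subset\Vscr$ has graded pieces $\Ocal(p)$, $\Ocal(-p^2-p)$, $\Ocal(p^2)$. These are the Frobenius pullbacks of the Hodge graded pieces, in increasing order of weight. So $\Vscr$ is an $F$-zip, and its Griffiths line bundle has degree $p(p+2)-(p+1)^2=-1$.

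\subsubsection{Hilbert type}\label{ex-hilbert}
Let $G$ be the restriction of scalars of $GL(2)$ from $\mathbf F_{p^d}$ and let $L=T$. Number the positive roots so that $\alpha_{i+1}=\sigma^{-1}\alpha_i$, and put $\kappa_i=-\langle\lambda,\alpha_i^\vee\rangle$. Condition (iii) of Theorem~\ref{th-nef} reads $\kappa_i\ge\sum_{l=1}^{d-1}p^{-l}|\kappa_{i+l}|$ for all $i\in\ZZ/d$. For $d\ge3$ this is strictly stronger than the criterion $p\kappa_i\ge\kappa_{i+1}$ of \cite{Y1} for Shimura varieties of this type.

\section{Proofs}\label{sec-proof}

\subsection{General lemmas on indices}

\begin{lemma}\label{lem-span}
For each $d\ge2$, the elements $\ind_d(r)$ with $r\in\Rep_F(G)$ span $\Pi_d$.
\end{lemma}

\begin{proof}
Let $F'/F$ be a finite Galois extension which splits $T$, and let $\chi\in X^*(T)$. The Weyl modules of $G$ are defined over $F'$, and their characters form a basis of $\ZZ[X^*(T)]^W$ \cite[II.5]{Jan}. So $\sum_{w\in W}e^{w\chi}$ is the character of a virtual $F'$-representation. Restricting scalars to $F$ replaces a character by the sum of its conjugates under $\mathrm{Gal}(F'/F)$. Hence the span of the $\ind_d(r)$ contains the class of $\sum_\tau(\tau\chi)^d$, where $\tau$ runs through $W\rtimes\mathrm{Gal}(F'/F)$. The powers $\chi^d$ span $S_d$, so these sums span the invariants of $W\rtimes\Gamma$ in $S_d$. The latter surject onto $\Pi_d$.
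\end{proof}

For $d\ge1$ put $\theta_d(t)=\sum_{i\ge1}i^{d-1}t^i$. Then $\theta_1=t/(1-t)$ and $\theta_{d+1}=t\theta_d'$. So $\theta_d$ is a rational function whose only pole is $t=1$, and
\begin{equation}\label{eq-pole}
\lim_{t\to1}(1-t)^d\theta_d(t)=(d-1)!.
\end{equation}
Formulas of the following kind are classical; compare \cite{OP1}.

\begin{lemma}\label{lem-powers}
Let $V\in\Rep_F(G)$ have dimension $n$, and let $d\ge2$. Then
\[
\sum_{l\ge0}t^l\ind_d(\Sym^lV)=(1-t)^{-n}\theta_d(t)\ind_d(V),\qquad
\sum_{l=0}^nt^l\ind_d(\Lambda^lV)=-(1+t)^{n}\theta_d(-t)\ind_d(V).
\]
The first identity holds for real $|t|<1$ and the second for real $t\ne-1$.
\end{lemma}

\begin{proof}
As formal power series in $t$,
\[
\sum_lt^l\ch(\Sym^lV)=\prod_\chi(1-te^\chi)^{-m_V(\chi)}=(1-t)^{-n}\exp\Bigl(\sum_{d\ge1}\theta_d(t)\ch_dV\Bigr).
\]
The series for exterior powers is obtained by replacing $t$ with $-t$ and inverting. Modulo $J^2$, only the constant and linear terms of the exponential survive. This proves both identities formally. The first series converges for $|t|<1$, and the second identity is one of rational functions.
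\end{proof}

\begin{lemma}\label{lem-dual-cone}
Let $\phi$ be a linear form on $\Pi_\RR$ such that $\phi(\ind(V))\ge0$ for all $V\in\Rep_F(G)$. Then $\phi$ vanishes on $\Pi_d$ for all $d\ge3$, and $\phi(q_j)\ge0$ for all $j$.
\end{lemma}

\begin{proof}
Suppose that the largest degree $D$ with $\phi(\Pi_D)\ne0$ is at least $3$. The first identity of Lemma~\ref{lem-powers} shows that
\[
\sum_{d=2}^D\theta_d(t)\,\phi(\ind_dV)\ge0\qquad\text{for all $V$ and }0<t<1 .
\]
Multiply by $(1-t)^D$ and let $t\to1$. By \eqref{eq-pole} we get $\phi(\ind_DV)\ge0$ for all $V$. Now apply this inequality to all the exterior powers of a given $V$. The second identity gives
\[
-\theta_D(-t)\,\phi(\ind_DV)\ge0\qquad\text{for all }t>0 .
\]

The function $\theta_2=t/(1-t)^2$ vanishes at $0$ and at $\infty$, and the operator $t\,\frac{d}{dt}$ preserves this property of rational functions. So $\theta_{D-1}$ is a nonconstant smooth function on $(-\infty,0)$ which tends to $0$ at both ends. Its derivative takes both signs there, and hence so does $\theta_D=t\theta_{D-1}'$. Therefore $\phi(\ind_DV)=0$ for all $V$. By Lemma~\ref{lem-span} this contradicts the choice of $D$.

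The last assertion follows because $q_j=\ind_2(\mathrm{Lie}\,G_j)$.
\end{proof}

\subsection{The Griffiths cone}

\begin{proof}[Proof of Theorem~\ref{th-main}]
\ref{it-formula} By \eqref{eq-mult}, we have in $S$
\[
\ch_k\Grif(G,\mu,r)=\sum_\chi m_V(\chi)\bigl(\mu_{\max}-\langle\chi,\mu\rangle\bigr)\frac{\chi^k}{k!}=\mu_{\max}\ch_kV-\partial_\mu\ch_{k+1}V .
\]
The first term lies in $J$ because $k\ge1$.

\ref{it-kernel} Clearly $\partial_\mu$ kills $\Pi(G_j)$ if $\mu_j^\flat=0$. The converse is a classical property of basic invariants (compare \cite{Sol}), and we recall the argument. Let $f\in\Pi_d$ satisfy $\partial_\mu f=0$. Represent $f$ by $\sum_\Psi f_\Psi$ with $f_\Psi\in J_\Psi$ homogeneous of degree $d$. By \eqref{eq-decomp}, $\partial_\mu f_\Psi\in J_\Psi S_\Psi$ for every $\Psi$.

Suppose that $\mu_j^\flat\ne0$, and choose a component $\Psi\subset\Phi_j$ on which $\mu$ is nonzero. The ideal $J_\Psi S_\Psi$ and the polynomial $f_\Psi$ are $W$-invariant, and the $W$-conjugates of $\mu$ span the dual of $\QQ\Psi$. So all partial derivatives of $f_\Psi$ lie in $J_\Psi S_\Psi$. Euler's identity then gives $f_\Psi=\sum_i g_ih_i$, with $g_i\in J_\Psi$ and with $h_i\in S_\Psi$ of positive degree. Averaging over $W$ shows that $f_\Psi\in J_\Psi^2$. Since $f$ is $\Gamma$-invariant, the same holds for every component of $\Phi_j$. So the component of $f$ in $\Pi(G_j)$ is zero.

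\ref{it-indices} Write $\ind_2(r)=\sum_jc_jq_j$ and let $\alpha\in\Phi_j$. The quadratic elements of $J^2$ vanish on coroots, so
\[
c_j\,q_j(\alpha^\vee)=\tfrac12\sum_\chi m_V(\chi)\langle\chi,\alpha^\vee\rangle^2 .
\]
If $r$ has central kernel, then $r\circ\alpha^\vee$ is nontrivial, so $c_j>0$. Thus $\ind(r)\in\Pi^+$.

For the converse, let $\mathcal C\subset\Pi_\RR$ be the convex cone generated by all indices. Let $\mathcal U$ be the open set $\sum_j\RR_{>0}q_j+\bigoplus_{d\ge3}\Pi_{d,\RR}$. By Lemma~\ref{lem-dual-cone}, every linear form which is nonnegative on $\mathcal C$ is nonnegative on $\mathcal U$. So $\mathcal U$ lies in the closure of $\mathcal C$. A convex set in a finite-dimensional space contains the interior of its closure, and therefore $\mathcal U\subset\mathcal C$.

Let $f\in\Pi^+$. Choose a faithful $r_1\in\Rep_F(G)$ and a rational $\epsilon>0$ such that $f'=f-\epsilon\ind(r_1)$ lies in $\mathcal U$. By Carath\'eodory's theorem, $f'$ is a nonnegative combination of linearly independent indices. The coefficients are rational because $f'$ is. Clearing denominators and taking direct sums, we find $N>0$ and a representation $r$ containing $r_1$ with $\ind(r)=Nf$.

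\ref{it-cone} By \ref{it-formula} and \ref{it-indices}, the Griffiths cone is $-\partial_\mu\Pi^+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-independence}]
By Theorem~\ref{th-main}\ref{it-kernel}, $\partial_\mu$ is injective on $\Pi$. So the classes $\grif_k(G,\mu,r)$ span a space of dimension $\dim\Pi_{k+1}$, which can be read from the table. In case (b), define $e_k(r)$ by $\ind_{k+1}(r)=e_k(r)f$. The assertion on signs follows from Theorem~\ref{th-main}\ref{it-indices}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-cancel}]
The set $M$ in question is closed under addition. Apply Theorem~\ref{th-main}\ref{it-indices} to $\sum_jq_j+x$, for $x\in\bigoplus_{d\ge3}\Pi_d$. It shows that every such $x$ has a positive integer multiple in $M$. In particular $0\in M$. If $x\in M$ and $-Nx\in M$, then $-x=(N-1)x-Nx\in M$. So $M$ is a group which spans $\bigoplus_{d\ge3}\Pi_d$. It is finitely generated because $d!\ch_dV\in\Sym^dX^*(T)$. A representation $r_0$ which gives $0\in M$ has $\grif_k=0$ for all $k\ge2$ and all $\mu$. Newton's identities then give its total Chern class.
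\end{proof}

\subsection{The nef cone}
Let $F=\fp$ and keep the notation of \S\ref{sec-zips}. Since $\sum_{i\geq0}p^{-i}v^i=p(p-v)^{-1}$, condition (iii) of Theorem~\ref{th-nef} says that
\begin{equation}\label{eq-resolvent}
\langle\lambda,(p-v)^{-1}\alpha^\vee\rangle\le0\qquad\text{for all }v\in W\sigma^{-1},\ \alpha\in\Phi_\mu .
\end{equation}

\subsubsection{Degrees}\label{sec-degree}
Let $C$ be a smooth connected projective curve over $\Fbar$. A morphism $\zeta:C\to\GZip^\mu$ is an $E$-torsor $\Escr\to C$ with an equivariant map $\gamma:\Escr\to G_{\Fbar}$. Suppose that $\Escr$ has a point $e$ over the function field of $C$. For each closed point $c$, choose a point $e_c$ of $\Escr$ over $\widehat\Ocal_c$, which is possible because $E$ is smooth. Write $e_c=(x_c,y_c)e$ over the fraction field of $\widehat\Ocal_c$. The rational section of $\zeta^*\Vscr(\lambda)$ with value $1$ at $e$ has value $\lambda(x_c)$ at $e_c$. Hence
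\begin{equation}\label{eq-degree}
\deg\zeta^*\Vscr(\lambda)=\sum_c\ord_c\lambda(x_c),\qquad\text{and}\qquad x_c\gamma(e)y_c^{-1}\in G(\widehat\Ocal_c).
\end{equation}

The next lemma uses a matrix coefficient of a highest weight vector, as in the construction of Hasse invariants in \cite{GKh}. The difference is that we choose the Borel subgroup of $L$ according to $\lambda$ and $w$.

\begin{lemma}\label{lem-local}
Assume \eqref{eq-resolvent}. Let $R=\Fbar[[t]]$ have fraction field $K$, and let $w\in W$. If $(x,y)\in E(K)$ and $g=x\dot wy^{-1}$ lies in $G(R)$, then $\lambda(x)\in R$.
\end{lemma}

\begin{proof}
Put $u=w\sigma$. After replacing $\lambda$ by a positive multiple, there is $\psi\in X^*(T)$ with $\lambda=u\psi-p\psi$. For $\alpha\in\Phi_\mu$ we have
\[
\langle\psi,\alpha^\vee\rangle=-\langle\lambda,(p-u^{-1})^{-1}\alpha^\vee\rangle\ge0 .
\]
Choose a Borel subgroup $B_L\supset T$ of $L$ such that $\langle\psi,\alpha^\vee\rangle\ge0$ also for the roots $\alpha$ of $B_L$. Consider the Borel subgroups $B_1=B_L\,R_uP$ and $B_2=\varphi(B_L)\,R_uQ$ of $G_{\Fbar}$. Then $\sigma\psi$ is dominant with respect to the roots of $B_2$. So some $G_{\Fbar}$-module $M$ contains a $B_2$-eigenvector $m\ne0$ of weight $\sigma\psi$, for instance a Weyl module.

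By the Iwasawa decomposition, $L(K)=L(R)B_L(K)$. Multiplying $(x,y)$ on the left by $(l,\varphi(l))$ with $l\in L(R)$ preserves the hypothesis and changes $\lambda(x)$ by a unit. So we may assume that $x\in B_1(K)$. If $\tau\in T(K)$ is the torus component of $x$, then $y\in B_2(K)$ has torus component $\varphi(\tau)$. Thus $y^{-1}m=\psi(\tau)^{-p}m$.

The vector $\dot wm$ has weight $u\psi$, so $x\dot wm$ is the sum of $(u\psi)(\tau)\dot wm$ and of vectors of other weights. The component of $gm$ of weight $u\psi$ is therefore
\[
(u\psi-p\psi)(\tau)\,\dot wm=\lambda(x)\,\dot wm .
\]
Since $gm\in M\otimes R$, we conclude that $\lambda(x)\in R$.
\end{proof}

We turn to the converse. Let $v\in W\sigma^{-1}$ and $\alpha\in\Phi_\mu$. Since $v$ has finite order, the sequence $\langle v^{-i}\alpha,\mu\rangle$, $i\ge1$, has a nonzero term. Call the pair $(v,\alpha)$ \emph{positive} if the first nonzero term is positive. We shall construct a curve for each positive pair. The following lemma shows that these pairs account for all the inequalities.

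\begin{lemma}\label{lem-flip}
Let $v\in W\sigma^{-1}$, $\alpha\in\Phi_\mu$ and $v'=s_\alpha v$.
\begin{enumerate}
\item The vector $(p-v')^{-1}\alpha^\vee$ is a positive multiple of $(p-v)^{-1}\alpha^\vee$.
\item Exactly one of the pairs $(v,\alpha)$ and $(v',\alpha)$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator $p-v'$ is the sum of $p-v$ and the rank one operator $\eta\mapsto\langle\alpha,v\eta\rangle\alpha^\vee$. Put $\xi=(p-v)^{-1}\alpha^\vee$ and $c=1+\langle\alpha,v\xi\rangle$. Then $(p-v')\xi=c\,\alpha^\vee$, and the formula for the determinant of a rank one perturbation gives $c=\det(p-v')/\det(p-v)$. Both determinants are positive, because $v$ and $v'$ are real operators of finite order and $p>1$.

(b) Put $u=v^{-1}$ and $u'=v'^{-1}=us_\alpha$. We have $u'\alpha=-u\alpha$, and $u'\chi-u\chi\in\ZZ\,u\alpha$ for all $\chi\in X^*(T)$. By induction on $i\ge1$,
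\[
u'^{\,i}\alpha\in-u^i\alpha+\ZZ\,u\alpha+\dots+\ZZ\,u^{i-1}\alpha .
\]
Let $\ell\ge1$ be minimal with $\langle u^\ell\alpha,\mu\rangle\ne0$. Then $\langle u'^{\,i}\alpha,\mu\rangle=-\langle u^i\alpha,\mu\rangle$ for $1\le i\le\ell$, which proves the claim.
\end{proof}

\begin{lemma}\label{lem-curve}
Let $(v,\alpha)$ be positive and let $\lambda\in X^*(L)$. There are an integer $N>0$ and a morphism $\zeta:\PP^1\to\GZip^\mu$ with
\[
\deg\zeta^*\Vscr(\lambda)=-N\langle\lambda,(p-v)^{-1}\alpha^\vee\rangle .
\]
\end{lemma}

\begin{proof}
Write $u=v^{-1}=w\sigma$ and $\beta=u\alpha$. Choose $N>0$ such that $\nu=-N(p-v)^{-1}\alpha^\vee$ lies in $X_*(T)$. Then $\nu-pu\nu=N\beta^\vee$. Let $\Lambda=\Fbar[t,t^{-1}]$ and $z=t^N$, and put
\[
n=\nu(t)\,\dot w\,\varphi(\nu(t))^{-1}=\beta^\vee(z)\,\dot w\in G(\Lambda).
\]
Let $\iota:SL(2)\to G_{\Fbar}$ be the homomorphism attached to $\beta$, and put
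\[
g=\iota\begin{pmatrix}z&-1\\1&0\end{pmatrix}\dot w\in G(\Fbar[t]).
\]
For $g_1,g_2\in G(\Lambda)$, write $g_1\sim g_2$ if $g_1=xg_2y^{-1}$ for some $(x,y)\in E(\Lambda)$ with $\lambda(x)=1$. This is an equivalence relation. We claim that $g\sim n$.

We have $w^{-1}\beta=\sigma\alpha$ and
\[
\begin{pmatrix}z&-1\\1&0\end{pmatrix}=\begin{pmatrix}1&0\\z^{-1}&1\end{pmatrix}\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix}\begin{pmatrix}1&-z^{-1}\\0&1\end{pmatrix}.
\]
So $g\in U_{-u\alpha}(\Lambda)\,n\,U_{\sigma\alpha}(\Lambda)$. Since $U_{\sigma\alpha}\subset R_uQ$, we get $g\sim x_1n$ with $x_1\in U_{-u\alpha}(\Lambda)$. Let $\ell\ge1$ be minimal with $\langle u^\ell\alpha,\mu\rangle\ne0$. Suppose that $1\le i<\ell$ and $x_i\in U_{-u^i\alpha}(\Lambda)$. This root group lies in $L$, so $(x_i,\varphi(x_i))\in E(\Lambda)$ and $\lambda(x_i)=1$. Therefore
\[
x_in\sim n\,\varphi(x_i)=x_{i+1}n,\qquad\text{where } x_{i+1}=n\varphi(x_i)n^{-1}\in U_{-u^{i+1}\alpha}(\Lambda).
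\]
It follows that $g\sim x_\ell n$. Since $(v,\alpha)$ is positive, $U_{-u^\ell\alpha}\subset R_uP$. Hence $x_\ell n\sim n$, which proves the claim.

By the claim and the definition of $n$, we have $g=x\dot wy^{-1}$ for some $(x,y)\in E(\Lambda)$ with $\lambda(x)=t^{\langle\lambda,\nu\rangle}$. Use $(x,y)$ to glue the zip given by $g$ on $\PP^1\setminus\{\infty\}$ to the constant zip $\dot w$ on $\PP^1\setminus\{0\}$. By \eqref{eq-degree}, the resulting morphism $\zeta$ satisfies $\deg\zeta^*\Vscr(\lambda)=\langle\lambda,\nu\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-nef}]
Clearly (i) implies (ii). If (ii) holds, then Lemma~\ref{lem-curve} gives \eqref{eq-resolvent} for positive pairs, and Lemma~\ref{lem-flip} extends it to all pairs. So (ii) implies (iii).

Assume (iii). We must show that $\deg\zeta^*\Vscr(\lambda)\ge0$ for every smooth connected projective curve $C$ and every $\zeta:C\to\GZip^\mu$. By \S\ref{sec-zips}, the torsor $\Escr$ has a point $e$ over an algebraic closure of the function field with $\gamma(e)=\dot w$ for some $w\in W$. Passing to a finite cover of $C$ does not change the sign of the degree, so we may assume that $e$ is defined over the function field. Then every term of the sum in \eqref{eq-degree} is nonnegative by Lemma~\ref{lem-local}. This proves (i).

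Finally let $\lambda=\grif(G,\mu,r)$, and let $q=\sum_jc_jq_j$ represent $\ind_2(r)$. By Theorem~\ref{th-main}, all $c_j$ are positive and $\langle\lambda,\alpha^\vee\rangle=-(\partial_\mu q)(\alpha^\vee)$. Expanding the identity $(\partial_{s_\alpha\mu}q)(s_\alpha\alpha^\vee)=(\partial_\mu q)(\alpha^\vee)$ gives, as in \cite{Gol},
\[
\langle\lambda,\alpha^\vee\rangle=-q(\alpha^\vee)\langle\alpha,\mu\rangle\qquad\text{for all }\alpha\in\Phi .
\]
Since $q(v^i\alpha^\vee)=q(\alpha^\vee)>0$, condition (iii) for this $\lambda$ is \eqref{eq-criterion}.
\end{proof}

\subsection{Solving the inequalities}

\begin{proof}[Proof of Corollary~\ref{cor-Fzip}]
(a) Here $\sigma=1$, $W$ is the symmetric group and $\mu=-(a_1,\dots,a_n)$. If $s$ lies in a cycle of length $\ell$ of the permutation $v$, put
\[
\av_v(s)=(1-p^{-1})\sum_{i\ge0}p^{-i}a_{v^is}=[a_s,a_{vs},\dots,a_{v^{\ell-1}s}].
\]
Condition \eqref{eq-criterion} says that $\av_v(s)\ge\av_v(s')$ whenever $a_s>a_{s'}$. Take $s=j$, $s'=j+1$, and let $v$ have the cycles $(j,n,n-1,\dots,j+2)$ and $(j+1,1,2,\dots,j-1)$. This gives \eqref{eq-jump}.

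Conversely, assume \eqref{eq-jump} and let $a_s>a_{s'}$. By Lemma~\ref{lem-flip}(a), we may multiply $v$ on the left by the transposition $(s\,s')$ without changing the sign of $\av_v(s)-\av_v(s')$. So we may assume that $s$ and $s'$ lie in different cycles. Choose $j$ with $s\le j<s'$ and $a_j>a_{j+1}$. Let $x$ and $y$ be the left and right sides of \eqref{eq-jump}. Then $a_{j+1}\le y\le x\le a_j$, and by the definition of the weighted mean,
\begin{equation}\label{eq-balance}
a_j-x=\sum_{i=1}^{n-j-1}p^{-i}(x-a_{n+1-i}),\qquad y-a_{j+1}=\sum_{i=1}^{j-1}p^{-i}(a_i-y).
\end{equation}
All terms in these sums are nonnegative. The cycle of $s$, of length $\ell$ say, omits $s'$. So it contains at most $n-j-1$ indices greater than $j$, and its other indices have weight at least $x$. By the rearrangement inequality,
\[
\sum_{i=0}^{\ell-1}p^{-i}(a_{v^is}-x)\ \ge\ (a_j-x)-\sum_{i=1}^{n-j-1}p^{-i}(x-a_{n+1-i})=0 .
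\]
Thus $\av_v(s)\ge x$. The cycle of $s'$ contains at most $j-1$ indices not exceeding $j$, and the same argument gives $\av_v(s')\le y$. Hence $\av_v(s)\ge\av_v(s')$.

(b) If $m<p$, then $\mu$ is central or orbitally $p$-close. So let $m\ge p$ and assume \eqref{eq-jump}. If $a_j>a_{j+1}$ holds only for $j\in\{1,n-1\}$, then $m\le2$. In that case $m=p=2$ and the Hodge numbers are $(1,h,1)$.

Otherwise there is $j$ with $2\le j\le n-2$ and $a_j-a_{j+1}=1$. For this $j$ we have $a_{j+1}<y\le x<a_j$, so all terms in \eqref{eq-balance} are strictly positive. Adding the two identities gives
\[
1-(x-y)=\frac{m+(x-y)}{p}+(\text{the terms with }i\ge2).
\]
As $m\ge p$, it follows that $m=p$ and that there are no terms with $i\ge2$. So $j=2$ and $n=4$. The weights are then $(3,2,1,0)$ with $p=3$, or $(2,1,0,0)$ or $(2,2,1,0)$ with $p=2$.

It remains to check \eqref{eq-jump} in the cases found. The system of inequalities is invariant under $a_i\mapsto m-a_{n+1-i}$, so the following computations suffice. For $p=2$,
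\[
[2,0,1,\dots,1]>1,\qquad [2,0,0]=\tfrac87>1,\qquad [1,0]=\tfrac23=[0,2].
\]
For $p=3$, we have $[3,0,1]=\frac{28}{13}>2$ and $[2,0]=\frac32=[1,3]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-sandwich}]
Assume \eqref{eq-criterion}, and choose the positive roots so that $\mu$ is dominant. Let $\alpha\in\Phi_\mu$, and let $\beta$ be the dominant root of the same length. Put $a=\langle\alpha,\mu\rangle$ and $b=\langle\beta,\mu\rangle$. The orbit of $\alpha$ under $W$, or under $W\rtimes\Gamma$, is the set of roots of that length. So we must show that $b\le(p+1)a$. We may assume that $\alpha\ne\beta$. Then $c=\langle\beta,\alpha^\vee\rangle$ is $0$ or $1$.

Suppose first that $\Phi$ has type $A$. Then $W\sigma^{-1}$ acts on $\QQ\Phi$ as $W$ or as $-W$, and some element of $W$ exchanges $\alpha$ and $\beta$. If $W\sigma^{-1}$ acts as $-W$, or if $c=0$, then some $v\in W\sigma^{-1}$ exchanges $\alpha$ and $-\beta$. This gives $b\le pa$. In the remaining case, some $v\in W$ permutes $\alpha,-\beta,\beta-\alpha$ cyclically. Then $a-b/p+(b-a)/p^2\ge0$, which says that $b\le(p+1)a$.

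In all other types the roots orthogonal to $\alpha$ span a hyperplane of $\QQ\Phi$, as one sees from the tables in \cite{Bou}. Let $W'$ be the group generated by the reflections in these roots, and let $\pi$ be the orthogonal projection of $\QQ\Phi$ onto $\QQ\alpha$. An element of $\Lambda^i\QQ\Phi$ which is fixed by a reflection is killed by contraction with the corresponding coroot. So the $W'$-invariants in $\Lambda^i\QQ\Phi$ are $\Lambda^i\QQ\alpha$, and the average of $\Lambda^iw$ over $w\in W'$ is $\Lambda^i\pi$.

For an endomorphism $v$ of $\QQ\Phi$ put $\delta(v)=\langle\mathrm{adj}(p-v)\alpha,\mu\rangle$, where $\mathrm{adj}$ is the adjugate. This is a linear function of the operators $\Lambda^iv$, $i\ge0$. By \eqref{eq-criterion}, it is nonnegative on $W\sigma^{-1}$. Choose $v\in W\sigma^{-1}$ with $v\alpha=-\beta$. Averaging over the coset $vW'$ gives $\delta(v\pi)\ge0$. Now $v\pi(\chi)=-\frac12\langle\chi,\alpha^\vee\rangle\beta$, so $\det(p-v\pi)>0$ and
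\[
p\,(p-v\pi)^{-1}\alpha=\alpha-\frac{\beta}{p+c/2}.
\]
Hence $b\le(p+\frac12)a$.

For the assertions on optimality we use Corollary~\ref{cor-Fzip}(a). The weights $(p+1,p,0)$ satisfy \eqref{eq-jump} and have $\orb(\mu)=p+1$. Finally let $p$ be odd, and let $a,b$ be any positive integers with $b>(p-1)a$. Take the weights $b,a,0$, each with multiplicity $N$, so that $\orb(\mu)=b/a$. For $j=2N$, the two sides of \eqref{eq-jump} tend to $(p-1)a/p$ and $b/p$ as $N\to\infty$. So \eqref{eq-jump} fails for large $N$.
\end{proof}

\end{document}
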